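\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\dual}{^{\wedge}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title[The exact range of the conjecture of Adem-Ge-Pan-Petrosyan]
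{On the group cohomology of $\IZ^n\rtimes\IZ/m$ and the exact range of the conjecture of Adem-Ge-Pan-Petrosyan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tate and group cohomology, split extensions of lattices by finite groups.}
\subjclass[2020]{20J06, 55T10}

\begin{document}

\begin{abstract}
Adem-Ge-Pan-Petrosyan conjectured that the Lyndon-Hochschild-Serre spectral sequence of $\IZ^n\rtimes\IZ/m$ collapses without extension problems. We determine all pairs $(m,n)$ for which this is true for every action. In particular, it is true in all ranks if and only if $m$ is squarefree, and this criterion extends to arbitrary finite groups. We also show that $d_r$ is non-trivial for some lattice over some cyclic $p$-group if and only if $p-1$ divides $r-1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group, let $L$ be a $\IZ G$-lattice of rank $n$, and put $\Gamma=L\rtimes G$. The action need not be faithful. We study the Lyndon-Hochschild-Serre spectral sequence
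\[
E_2^{i,j}=H^i(G;H^j(L))\Longrightarrow H^{i+j}(\Gamma),
\]
mainly for $G\cong\IZ/m$. We decide for which orders and in which ranks it always collapses, and which of its differentials can be non-trivial.

\subsection{The conjecture of Adem-Ge-Pan-Petrosyan}

The following is \cite[Conjecture~5.2]{AGPP} in the form given by Langer-L\"uck \cite{LL}.

\begin{conjecture}[Adem-Ge-Pan-Petrosyan]\label{con:AGPP}
For cyclic $G$ the spectral sequence has no non-trivial differentials and no non-trivial extensions. In particular, for all $k$,
\begin{equation}\label{additive}
H^k(\Gamma)\cong\bigoplus_{i+j=k}H^i(G;H^j(L)).
\end{equation}
\end{conjecture}

The conclusion holds for all groups of squarefree order \cite[Theorem~4.1 and Corollary~4.2]{AGPP}, and for cyclic groups acting freely outside the origin \cite[Theorem~0.5]{LL}. Langer-L\"uck found a counterexample of rank $6$ for every $m$ divisible by four. They suggested that there might be none for the other values of $m$ \cite[Theorem~0.6, Corollary~0.7 and Remark~0.8]{LL}. Petrosyan-Putrycz \cite{PP} used a computer to list the faithful counterexamples of rank at most $5$, and to find one with $m=9$ and $n=8$. For the non-cyclic groups $(\IZ/p)^2$, non-trivial differentials with $\IF_p$-coefficients had been found by Totaro \cite{Totaro}. See \cite{SV} for a recent account.

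\begin{theorem}[The orders]\label{the:orders}
The following are equivalent for a finite group $G$:
\begin{enumerate}[(i)]
\item The conclusion of Conjecture~\ref{con:AGPP} holds for every $\IZ G$-lattice;
\item All differentials vanish for every $\IZ G$-lattice;
\item The order of $G$ is squarefree.
\end{enumerate}
If $p$ is a prime and $p^2$ divides $|G|$, then $d_p\neq0$ for some lattice.
\end{theorem}

This is proved in Section~\ref{sec:counter}.

\subsection{The exact range}

For a prime power $p^k$ put
\[
b(p^k)=\begin{cases}
\infty & k=1;\\
(p-1)(p^{k-1}+1) & k\ge2,\ p\text{ odd};\\
\min\{k+2,6\} & k\ge 2,\ p=2.
\end{cases}
\]
Let $b(m)$ be the minimum of $b(p^k)$ over the prime powers $p^k$ in the factorization of $m$, with $b(1)=\infty$. Our main result is:

\begin{theorem}[The ranks]\label{the:ranks}
Conjecture~\ref{con:AGPP} is true for all $\IZ[\IZ/m]$-lattices of rank $n$ if and only if $n<b(m)$. For every $n\ge b(m)$ there is a lattice of rank $n$ for which even \eqref{additive} fails.
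\end{theorem}

For instance, the smallest counterexamples for $m=9,25,27$ have rank $8,24,20$. The proof is completed in Section~\ref{sec:ranks}. At the prime $2$ it relies on the computer calculations of \cite{PP}, which are used nowhere else. At odd primes one ingredient is the following result, in which the rank is arbitrary. It is proved in Section~\ref{sec:nonfaithful}.

\begin{theorem}[Non-faithful actions]\label{the:nonfaithful}
Let $G$ be a cyclic group of odd prime power order which does not act faithfully on $L$. Then Conjecture~\ref{con:AGPP} is true for $L$.
\end{theorem}

\subsection{Higher differentials}

\begin{theorem}[The differentials]\label{the:differentials}
Let $p$ be a prime and $r\ge2$.
\begin{enumerate}[(i)]
\item If $p-1$ does not divide $r-1$, then $d_r$ vanishes after localization at $p$ for all $G$ and $L$.
\item If $r=s(p-1)+1$ and $p^{s+1}$ divides $m$, then there is a $\IZ[\IZ/m]$-lattice for which $d_r\ne0$, both with $\IZ_{(p)}$-coefficients and with $\IF_p$-coefficients.
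\end{enumerate}
In particular, for every $r\geq 2$ the differential $d_r$ is non-trivial for some $\IZ^n\rtimes\IZ/2^r$.
\end{theorem}

Assertion~(i) is the classical trick of Lieberman, see \cite{Sah}. Assertion~(ii) is proved in Section~\ref{sec:counter}. Totaro \cite{Totaro} obtained non-trivial differentials $d_r$ with $r\ge p$ for split extensions with abelian kernel, and expected that arbitrarily long ones exist. Assertion~(ii) confirms this at each prime for free abelian kernels. We do not treat his finite and compact kernels, and we do not decide whether the length is bounded for fixed $m$.

\subsection*{Notations and conventions}

Complexes are cochain complexes of $\IZ G$-modules with bounded and finitely generated cohomology, viewed in the derived category. We write $X\dual$ for the $\IZ$-dual, and $\tau_{\le j}X$, $\tau_{[a,j]}X$ for the canonical truncations. The spectral sequence of $X$ is that of the filtration $\tau_{\le j}X$. Thus an element of $H^i(G;H^j(X))$ survives to $E_r$ if and only if it lifts to $H^{i+j}(G;\tau_{[j-r+2,j]}X)$. We call $X$ \emph{formal} if $X\cong\bigoplus_jH^j(X)[-j]$.

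Let $T_L$ be the torus $(\IR\otimes L)/L$ and let $C(L)$ be its cochain complex. Its cohomology is $\Lambda^*L\dual$, and its spectral sequence is the Lyndon-Hochschild-Serre spectral sequence. We have $C(L\oplus L')\cong C(L)\otimes C(L')$. The origin splits off $H^0(L)$ from $C(L)$, which gives a map $L\dual[-1]\to C(L)$. Collapsing the complement of a small invariant disk around the origin splits off $H^n(L)[-n]$.

For a subgroup $K$ put $\nu_K=\sum_{g\in K}g$. If $G$ is cyclic, then $t$ denotes a generator of $G$ and $u$ a generator of $H^2(G)$, so that $\hH^*(G;X)=H^*(G;X)[u^{-1}]$. The map $H^a(G;\tau_{\le j}X)\to\hH^a(G;\tau_{\le j}X)$ is bijective for $a>j$. For $a=j$ it is surjective, and its kernel consists of the transfers $\tr(x)$ with $x\in H^j(X)$. In particular, if $d_r\neq0$ in the Tate version of the spectral sequence, then $d_r\ne0$ in the ordinary one.

A \emph{stable equivalence} is a map whose cone is a perfect complex. It induces isomorphisms on $\hH^*(G;Z\otimes-)$ for every complex $Z$. If $G$ is cyclic of order $p^k$, we write $H$ for its subgroup of order $p$, and put $q=p^{k-1}$ and $J_a=\IF_p[t]/(t-1)^a$. In this case a map is a stable equivalence as soon as it is bijective on $\hH^*(H;-)$. This follows from \cite[VI.8]{Brown}, because an $\IF_pG$-module which is free over $H$ is free.

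\section{Good complexes}

\begin{definition}
A complex $X$ with $\IZ$-free cohomology is \emph{good} if
\begin{equation}\label{edge}
H^{i+j}(G;\tau_{\le j}X)\to H^i(G;H^j(X))
\end{equation}
is a split surjection of abelian groups for all $i,j$. A lattice $L$ is \emph{good} if $C(L)$ is.
\end{definition}

So $L$ is good if and only if it satisfies the conclusion of Conjecture~\ref{con:AGPP}. Formal complexes are good. For $X=C(L)$ the condition always holds in the rows $j=0,1,n$. A lattice which is good for all Sylow subgroups of $G$ is good for $G$, by \cite[Section~3]{AP}.

\begin{lemma}\label{lem:good}
\begin{enumerate}[(i)]
\item A lattice is good if and only if \eqref{additive} holds for all $k$. In this case the spectral sequence with $\IF_p$-coefficients collapses as well.
\item Let $G$ be cyclic. Then $X$ is good if and only if the Tate version of \eqref{edge} is split surjective for $i=0,1$ and all $j$. If $X$ is good, then so is $X\dual$.
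\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that \eqref{additive} holds. The group $\tors H^k(\Gamma)$ is filtered with quotients $E_\infty^{i,k-i}$ for $i\ge1$. Comparing orders shows that all differentials vanish. Now compare the numbers of elements killed by an integer $d$. This shows that every element of a filtration quotient which is killed by $d$ has a lift killed by $d$. Hence the filtration splits. The converse is clear. The last claim follows by counting dimensions with the universal coefficient theorem.

(ii) For $i\ge1$ the two versions of \eqref{edge} agree. For $i=0$ the target of \eqref{edge} is free, and the obstruction to surjectivity lies in $H^{j+1}(G;\tau_{\le j-1}X)=\hH^{j+1}(G;\tau_{\le j-1}X)$. With periodicity this gives the first claim. Equivalently, all maps $\hH^*(G;\tau_{\le j}X)\to\hH^*(G;X)$ are split injective, or again, all maps $\hH^*(G;X)\to\hH^*(G;\tau_{\ge j}X)$ are split surjective. The second claim follows, since the finite groups $\hH^a(G;Z)$ and $\hH^{-a}(G;Z\dual)$ are naturally dual to one another.
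\end{proof}

\begin{lemma}[Lieberman]\label{lem:Lieberman}
Let $X$ be a $\IZ G$-lattice. In the spectral sequence of $C(L)\otimes X$, localized at $p$, we have $d_r=0$ unless $p-1$ divides $r-1$.
\end{lemma}

\begin{proof}
Let $a$ be a primitive root modulo $p$. Multiplication by $a$ on $L$ acts on the $j$-th row by $a^j$. Hence $d_r$ is killed on this row by $a^{j-r+1}(a^{r-1}-1)$.
\end{proof}

\section{The subgroup of order $p$}

Let $P$ be an abelian $p$-group, $H\subseteq P$ a subgroup of order $p$, and $L$ a $\IZ P$-lattice. Put
\[
\calh(L)=\hH^0(H;C(L))\oplus\hH^1(H;C(L)).
\]
Using periodicity, we regard this as a $\IZ/2$-graded $\IF_p$-algebra with an action of $P$. It is filtered by the images $F_j$ of $\hH^*(H;\tau_{\le j}C(L))$. The collapse of the spectral sequence for $H$ is known \cite{AGPP}, and related computations appear in \cite{SV}. What we need is the interplay of the filtration with the $P$-action.

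Let $\Pi=\pi_0(T_L^H)\cong H^1(H;L)$. The identity component of $T_L^H$ is $T_{L^H}$. Put
\[
V(L)=\hom(L^H,\IF_p),\qquad V_1(L)=\{v\in V(L)\mid v(\nu_HL)=0\}.
\]
Elements of $V_1(L)$ are given \emph{weight} $1$, and the other elements of $V(L)$ are given weight $p$.

\begin{proposition}\label{pro:structure}
The Tate spectral sequence for $H$ collapses, and there is a $P$-equivariant isomorphism of algebras
\[
\calh(L)\cong\map(\Pi,\IF_p)\otimes\Lambda^*V(L).
\]
Here $F_j$ is spanned by the products $f\,v_1\cdots v_a$ for which the degree of the polynomial function $f$ and the weights of the $v_i$ add up to at most $j$.
\end{proposition}

\begin{proof}
As $H$ acts freely outside $T_L^H$, restriction to $T_L^H$ is bijective in Tate cohomology \cite[VII.7]{Brown}. The K\"unneth formula gives $\calh(L)\cong H^*(T_L^H;\IF_p)$. Translations identify the cohomology of each component canonically with $\Lambda^*V(L)$. This yields the equivariant isomorphism.

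The remaining claims involve only $H$. They are not affected by passing to an $H$-sublattice of index prime to $p$. So we may assume that $L$ is a sum of copies of $\IZ$, $\IZ H$ and $I=\IZ H/(\nu_H)$, see \cite[Section~3]{AGPP}. For the same reason every $H$-lattice is stably a sum of shifts of $\IZ$. Hence cup products identify the $E_2$-term for $L\oplus L'$ with the tensor product of the $E_2$-terms over $\hH^*(H;\IZ)$. It therefore suffices to treat the three summands.

The case $L=\IZ$ is clear. For $L=\IZ H$ the fixed set is a circle and $V_1(L)=0$. The module $\Lambda^j\IZ H$ is free for $0<j<p$, so the two classes lie in the rows $0$ and $p$, as claimed.

For $L=I\cong I\dual$ the fixed set is $\Pi\cong\IF_p$. The exact sequences
\[
0\to\Lambda^jI\to\Lambda^j\IZ H\to\Lambda^{j-1}I\to0
\]
show that each of the rows $0,\dots,p-1$ contributes one dimension. So the spectral sequence collapses and $\dim F_j=j+1$ for $j<p$. Let $x\in F_1$ be non-constant. Translations by $\Pi$ are $H$-maps of $T_L$ which act trivially on $H^*(T_L)$, hence on $F_1/F_0$. So $x$ is an affine function. Since the filtration is multiplicative, $1,x,\dots,x^j$ is a basis of $F_j$.
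\end{proof}

Evaluation at $0\in\Pi$ splits off the constant functions. We conclude that
\begin{equation}\label{summand}
V(L_0)\otimes\dots\otimes V(L_s)\ \text{ is a direct summand of }\ \calh(L_0\oplus\dots\oplus L_s)
\end{equation}
as a filtered $P$-module.

\begin{example}[Adjoining a root of the norm]\label{exa:root}
Let $U$ be a $\IZ[P/H]$-lattice and $w\in U$. Define
\[
L(U,w)=(U\oplus\IZ P)\big/\,\IZ P\cdot(w,-\nu_H).
\]
This module contains $U$, and the quotient $\IZ P/(\nu_H)$ is a lattice without non-zero $H$-invariants. So $L=L(U,w)$ is a lattice of rank $\operatorname{rk}U+(p-1)|P/H|$, with $L^H=U$ and $\nu_HL=pU+\IZ P\cdot w$.

Suppose that $P/H$ is cyclic, that $U/pU\cong J_a$ with $a\ge2$, and that $w$ represents a generator of the socle. Then $V(L)\cong J_a$ and $V_1(L)=(t-1)J_a$. In particular, a generator of the trivial module $V(L)/V_1(L)$ has no invariant lift to $V(L)$.
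\end{example}

\section{A criterion for non-trivial differentials}

In this section $G$ is cyclic of order $p^k$. Let $Y$ be the complex $\IZ[G/H]\xrightarrow{t-1}\IZ[G/H]$ in degrees $0$ and $1$. It is the cochain complex of a circle which $t$ rotates by the angle $2\pi/q$. Shapiro's Lemma gives an exact sequence, natural in $X$,
\begin{equation}\label{Wang}
\cdots\to\hH^a(G;X\otimes Y)\to\hH^a(H;X)\xrightarrow{t^{\pm1}-1}\hH^a(H;X)\to\hH^{a+1}(G;X\otimes Y)\to\cdots.
\end{equation}
The next lemma realizes $Y$ inside the cochain complex of a torus.

\begin{lemma}\label{lem:M}
Put $M=\IZ G+\IZ\cdot\nu_G/p\subseteq\IQ G$. There are stable equivalences
\[
\IF_p[-2]\to M\dual[-1]\to Y,
\]
and $M\dual[-1]$ is a direct summand of $C(M)$.
\end{lemma}

\begin{proof}
We have $M/\IZ G\cong\IF_p$. Dualizing gives an exact sequence $0\to M\dual\to\IZ G\to\IF_p\to0$, and hence the first stable equivalence. We also see that $\Pi=H^1(H;M)$ and $M^H/\nu_HM$ have order $p$, and that the second group is generated by $\nu_G/p$.

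The element $1-\nu_G/p^k$ has augmentation zero, so it equals $(t-1)a$ for some $a\in\IR G$. Let $S\subseteq T_M$ be the image of the line $a+\IR\nu_G$. It is a translate of the circle $\IR\nu_G/\IZ(\nu_G/p)$, and $t$ rotates it by $-q^{-1}\cdot\nu_G/p$. So its cochain complex is $Y$, and $S\subseteq T_M^H$. Moreover,
\[
(t^q-1)a=1+t+\dots+t^{q-1}-\nu_G/p\notin\IZ G\supseteq(t^q-1)M,
\]
so $S$ does not lie in the identity component of $T_M^H$.

Consider $M\dual[-1]\xrightarrow{\iota}C(M)\to Y$. By Proposition~\ref{pro:structure}, the map $\iota$ identifies the Tate cohomology of $H$ with coefficients in $M\dual[-1]$ with $\hom(\Pi,\IF_p)\oplus V_1(M)$. By the above, these two summands restrict bijectively to $H^0(S;\IF_p)$ and $H^1(S;\IF_p)$. So the composite is a stable equivalence.

Consequently $\iota$ is injective on $\hH^*(G;Z\otimes-)$ for every $Z$. Take $Z=(\tau_{\ge2}C(M))\dual$. The obstruction to splitting $\iota$ is the connecting map $\tau_{\ge2}C(M)\to M\dual$. It is an element of $H^0(G;Z\otimes M\dual)=\hH^0(G;Z\otimes M\dual)$ which $\iota$ sends to zero. Hence it vanishes.
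\end{proof}

\begin{proposition}\label{pro:criterion}
Let $L$ be a $\IZ G$-lattice.
\begin{enumerate}[(i)]
\item Suppose that an element of the quotient $F_j/F_{j-1}$ of $\calh(L)$ has a $G$-invariant lift to $F_j/F_{j-r+1}$, but none to $F_j/F_{j-r}$. Then $d_r\ne0$ for $L$ with $\IF_p$-coefficients, and $d_r\ne0$ for $L\oplus M$ with $\IZ$-coefficients.
\item If $H$ acts trivially on $L$, then the Tate spectral sequence with $\IF_p$-coefficients collapses.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:M}, the filtrations $\tau_{\le j}C(L)\otimes X$ for $X=Y$, $\IF_p$ and $M\dual$ have the same Tate spectral sequence up to a shift. The last one is, up to a shift, a direct summand of the one for $L\oplus M$. So we may work with $Y$.

(i) We may assume that the given element $x$ is homogeneous. By the collapse for $H$, the Tate cohomology of $H$ with coefficients in $\tau_{[a,j]}C(L)$ is $F_j/F_{a-1}$. By \eqref{Wang}, the invariant lift of $x$ comes from $\hH^*(G;\tau_{[j-r+2,j]}C(L)\otimes Y)$. This gives a class in the $j$-th row which survives to $E_r$ and maps to $x$. If it survived to $E_{r+1}$, then \eqref{Wang} would give an invariant lift of $x$ to $F_j/F_{j-r}$.

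(ii) Here $\calh(L)=\Lambda^*V_1(L)$ is $G$-isomorphic to its associated graded module. By \eqref{Wang}, the $E_2$-term and the abutment have the same order in each degree.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We write $\Phi_d$ for the $d$-th cyclotomic polynomial. Note that the spectral sequence of a lattice over a Sylow subgroup of $\IZ/m$ is a retract of that of its inflation to $\IZ/m$. So examples for $\IZ/m$ can be constructed over a Sylow subgroup.

\begin{proposition}\label{pro:odd_counter}
Let $G\cong\IZ/p^k$ with $p$ odd and $k\ge2$. Then there is a lattice of rank $(p-1)(p^{k-1}+1)$ which is not good.
\end{proposition}

\begin{proof}
Apply Example~\ref{exa:root} to $U=\IZ[t]/(\Phi_p)$, for which $U/pU\cong J_{p-1}$. The resulting lattice has the required rank. By \eqref{summand}, it satisfies the hypothesis of Proposition~\ref{pro:criterion}~(i) with $j=r=p$. Now use Lemma~\ref{lem:good}~(i).
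\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:orders}]
The implication (iii)$\Rightarrow$(i) is \cite[Corollary~4.2]{AGPP} together with Lemma~\ref{lem:good}~(i), and (i)$\Rightarrow$(ii) is trivial. It remains to prove the last assertion.

Choose subgroups $H\subseteq P\subseteq G$ of orders $p$ and $p^2$. Apply Example~\ref{exa:root} to $U=\IZ[P/H]$, and let $L$ be obtained from $L(U,w)$ by induction to $G$. Then $L(U,w)$ is a direct summand of $L$ over $P$. By \eqref{summand}, the projection $F_p\to F_p/F_{p-1}$ in $\calh(L)$ has no $P$-equivariant section.

Localize at $p$ and put $X=H^p(L)$. Consider $\id_X\in E_2^{0,p}$ in the spectral sequence of $C(L)\otimes X\dual$. If it were a permanent cycle, then $\tau_{\le p}C(L)\to X[-p]$ would have a section. Applying $\hH^*(H;-)$ would contradict the previous paragraph. The row $0$ splits off, so Lemma~\ref{lem:Lieberman} shows that $d_p(\id_X)\ne0$.

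We remove the coefficients as in \cite[Section~6]{LL}. The map $C(L)\otimes X\dual[-1]\to C(L\oplus X)$ is a split injection of $G$-modules on cohomology. Hence it is injective on $E_2=E_p$, and $d_p\ne0$ for $L\oplus X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:differentials}]
Assertion (i) is Lemma~\ref{lem:Lieberman}. For (ii) we may assume $G\cong\IZ/p^k$ with $k\ge s+1$. The subgroup $H$ acts trivially on
\[
L_0=\IZ[t]/(1+t+\dots+t^{p^s-1})\quad\text{and}\quad U_i=\IZ[t]/\bigl((t-1)\Phi_{p^i}\bigr),\quad 1\le i\le s.
\]
We have $U_i/pU_i\cong J_{c_i+1}$ for $c_i=(p-1)p^{i-1}$. Put $c=c_1+\dots+c_s=p^s-1$. Let $L_i$ be obtained from $U_i$ as in Example~\ref{exa:root}, and put $L=L_0\oplus\dots\oplus L_s$. Then
\[
R=V(L_1)\otimes\dots\otimes V(L_s)\cong\IF_p[x_1,\dots,x_s]/(x_1^{c_1+1},\dots,x_s^{c_s+1}),
\]
and $t$ acts by multiplication with $\prod_i(1+x_i)$. A monomial in which exactly $e$ of the variables are absent has weight $s+e(p-1)$. Hence $F_{sp}R=R$, the step $F_{sp-1}R$ is the maximal ideal, $F_sR=(x_1\cdots x_s)$, and $F_{s-1}R=0$.

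As $c$ is the top degree of $R$, the operator $(t-1)^c$ is multiplication with
\[
\omega=\frac{c!}{c_1!\cdots c_s!}\cdot x_1^{c_1}\cdots x_s^{c_s}\in F_sR.
\]
No carries occur when the $c_i$ are added in base $p$, so $\omega\ne0$. Thus $(t-1)^c$ kills the class of $1$ in $R/F_sR$, but it kills no unit of $R$.

The module $V(L_0)\cong J_c$ is self-dual and has weight $1$. For any $\IF_pG$-module $Z$, the invariants of $V(L_0)\otimes Z$ are naturally the kernel of $(t-1)^c$ on $Z$. So in $V(L_0)\otimes R$ there is an element of $F_{sp+1}/F_{sp}$ which has an invariant lift modulo $F_{s+1}$, but none modulo $F_s$. By \eqref{summand}, Proposition~\ref{pro:criterion}~(i) applies with $j=sp+1$ and $r=s(p-1)+1$. The lattice $L\oplus M$ has both required properties.
\end{proof}

\section{Proof of Theorem~\ref{the:nonfaithful}}\label{sec:nonfaithful}

We will show that $C(L)$ is formal, working with its dual $C_*(T_L)$. Symmetric powers are used in a related way, for cochains, by Petrov \cite{Petrov}.

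\begin{lemma}\label{lem:Sym}
If there is a map $L[1]\to C_*(T_L)$ inducing the identity on $H_1$, then $C_*(T_L)$ is formal.
\end{lemma}

\begin{proof}
The complex $C_*(T_L)$ is represented by the simplicial commutative ring $\IZ[BL]$, where $BL$ is the nerve of $L$. Let $Q_\bullet$ be the simplicial $\IZ G$-module corresponding to a projective resolution of $L[1]$. The given map is represented by a $G$-map $Q_\bullet\to\IZ[BL]$, which extends to a $G$-map of simplicial rings
\[
\bigoplus_j\Sym^j(Q_\bullet)\to\IZ[BL].
\]
By d\'ecalage \cite[I.4.3.2]{Illusie}, $\Sym^j(Q_\bullet)$ has homotopy only in degree $j$, and the homotopy ring of the source is the exterior algebra on $\pi_1=L$. The homotopy ring of the target is also exterior on $\pi_1$. So the map is a quasi-isomorphism with formal source.
\end{proof}

If $Q$ is a permutation lattice, the product cell structure on $T_Q$ gives $C_*(T_Q)=\bigoplus_j\Lambda^jQ[j]$. Let $\sigma_Q\colon Q[1]\to C_*(T_Q)$ be the inclusion.

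\begin{lemma}\label{lem:Euler}
Let $\overline G$ be a cyclic $p$-group with $p$ odd, and let $\varphi\colon Q'\to Q$ be a homomorphism of permutation $\IZ\overline G$-lattices. Let $\theta_j\colon Q'[1]\to\Lambda^jQ[j]$ be the components of $\varphi_*\sigma_{Q'}$. Then $\theta_0=\theta_2=0$, $\theta_1=\varphi$, and $p\theta_j=0$ for $j\ge3$.
\end{lemma}

\begin{proof}
The cases $j\le1$ are clear, so let $j\ge2$. We may assume $Q'=\IZ[\overline G/K]$. Then $\varphi_*\sigma_{Q'}$ is adjoint to the map induced by a $K$-map $S^1\to T_Q$, with trivial action on $S^1$. By Shapiro's Lemma, $\theta_j$ is given by classes in $H^{j-1}(K_B)$, where $B$ runs through the $j$-element subsets of the basis of $Q$ up to the action of $K$, and $K_B$ is the stabilizer. No signs occur, since $|K_B|$ is odd. The class for $B$ is induced by the pointed $K_B$-map
\[
S^1\to T_Q\to(S^1)^{\wedge B}=S^{\IR B}.
\]
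This map lands in the fixed sphere, whose dimension is the number of $K_B$-orbits in $B$. If there are at least two orbits, it is equivariantly nullhomotopic.

Otherwise $j$ is a power of $p$, so $j\ge3$, and the class is a multiple of the Euler class of the representation $\IR B/\IR$. This representation contains a plane on which $K_B$ acts through rotations of order $p$. The Euler class of that plane is killed by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:nonfaithful}]
The lattice $L$ is a module over $\overline G=G/H$. Choose a permutation $\IZ\overline G$-lattice $Q_0$ and a map $Q_0\to L$ which is surjective on $K$-invariants for all $K\subseteq\overline G$. Its kernel $i\colon Q_1\to Q_0$ satisfies $H^1(K;Q_1)=0$ for all $K$. Over a cyclic group, such a lattice is a direct summand of a permutation lattice $Q'$, by Endo-Miyata \cite[Theorem~1.5]{EM}.

Apply Lemma~\ref{lem:Euler} to $Q'\to Q_1\to Q_0$ and restrict to $Q_1$. We obtain
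\[
\theta=\sigma_{Q_0}\circ i+\sum_{j\ge3}\theta_j\colon Q_1[1]\to C_*(T_{Q_0}),\qquad p\theta_j=0.
\]
Its composite with $f\colon C_*(T_{Q_0})\to C_*(T_L)$ is zero, because $T_{Q'}\to T_L$ is constant.

The obstruction to extending $\theta_j$ along $i$ lies in
\[
\Ext^j_{\IZ\overline G}(L,\Lambda^jQ_0)=H^j\bigl(\overline G;\hom(L,\Lambda^jQ_0)\bigr)
\]
and is killed by $p$. As $j\ge3$, periodicity lets us write it as $\overline uy$ with $py=0$, where $\overline u$ generates $H^2(\overline G)$. The inflation of $\overline u$ to $G$ is divisible by $p$. So the obstruction vanishes over $G$.

Hence over $G$ we have $\theta=\theta'\circ i$ for a map $\theta'\colon Q_0[1]\to C_*(T_{Q_0})$ which is the identity on $H_1$. Since $f\theta'i=0$, the map $f\theta'$ factors through $L[1]$, and the resulting map is the identity on $H_1$. Now apply Lemma~\ref{lem:Sym}.
\end{proof}

\section{The extension of $\IZ$ by $\IZ[\zeta]$}\label{sec:extension}

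Let $G\cong\IZ/p^k$ with $p$ odd and $k\ge1$. Put
\[
\calo=\IZ[t]/(\Phi_{p^k}),\qquad D=\IZ[t]/\bigl((t-1)\Phi_{p^k}\bigr).
\]

\begin{proposition}\label{pro:D}
The lattice $D$ is good.
\end{proposition}

We deal first with the differentials and then with the extensions. There are exact sequences
\[
0\to\calo\xrightarrow{\alpha}D\to\IZ\to0,\qquad 0\to\IZ\to D\xrightarrow{\beta}\calo\to0
\]
with $\beta\alpha=t-1$. Put $A=\hH^0(G;C(\calo))$, and let $F_wA$ be the image of $\hH^0(G;\tau_{\le w}C(\calo))$. Let $\mu=\alpha^*\beta^*\colon A\to A$ be the map induced by the endomorphism $t-1$ of the torus $T_\calo$.

\begin{lemma}\label{lem:strict}
The Tate spectral sequence of $D$ collapses. The map $\alpha^*$ identifies $\hH^0(G;C(D))$ with $\mu A$, and its $w$-th filtration step with
\[
\mu A\cap F_wA=\mu(F_wA).
\]
\end{lemma}

\begin{proof}
The action on $\calo\dual$ is free outside the origin. Hence $\hH^i(G;\Lambda^j\calo\dual)=0$ for $i+j$ odd, by \cite[Theorem~0.1]{LL}. In particular the spectral sequence of $\calo$ collapses. Consider the exact sequences
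\begin{gather*}
0\to\Lambda^{j-1}\calo\dual\to\Lambda^jD\dual\xrightarrow{\alpha^*}\Lambda^j\calo\dual\to0,\\
0\to\Lambda^j\calo\dual\xrightarrow{\beta^*}\Lambda^jD\dual\to\Lambda^{j-1}\calo\dual\to0.
\end{gather*}
They show that, on the $E_2$-terms in even total degree, $\alpha^*$ is injective and $\beta^*$ is surjective. So for $D$ no non-trivial differential ends or starts in even total degree, and the spectral sequence collapses. The other claims follow because $\alpha^*$ is injective and $\beta^*$ is surjective on the associated graded groups.
\end{proof}

The lattice $\calo$ is induced from the $H$-lattice $I$. Hence $\Omega=T_\calo^H$ is the $G$-module $\map(G/H,\IF_p)$. Restriction to $\Omega$ gives
\begin{equation}\label{A}
A\cong\hH^0\bigl(G;\map(\Omega,\IZ_p)\bigr)=\bigoplus_{Gx\subseteq\Omega}\IZ/|G_x|,
\end{equation}
where $\IZ_p$ denotes the $p$-adic integers. For $g\in G/H$ let $\xi_g\colon\Omega\to\IZ_p$ be the Teichm\"uller lift of the $g$-th coordinate, so that $\xi_g^p=\xi_g$. The \emph{monomials} $\prod_g\xi_g^{a_g}$ with $0\le a_g<p$ form a basis of $\map(\Omega,\IZ_p)$, and $G$ permutes them.

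\begin{lemma}\label{lem:monomials}
The subgroup $F_wA$ is the direct summand generated by the orbit sums of the monomials of degree at most $w$.
\end{lemma}

\begin{proof}
Extend scalars to $\IZ_p$. Represent $C(I)$ by cellular cochains. Then $C(\calo)=C(I)^{\otimes q}$ is obtained by tensor induction from $H$ to $G$, see \cite[Chapters~5 and~6]{Evens}. Tensor induction preserves quasi-isomorphisms of $\IZ_p$-free complexes, so it passes to derived categories.

Let $W$ be a projective resolution of $\IZ_p$ over $H$, let $v$ generate $H^2(H)$, and let $x$ be the coordinate on $T_I^H=\IF_p$. By Proposition~\ref{pro:structure}, the class $v^px^a$ is represented by a chain map $W[-2p]\to\tau_{\le a}C(I)$ for $0\le a<p$. Let $R_1=\map(\IF_p,\IZ_p)$, with basis the powers $\xi^a$ of the Teichm\"uller lift of $x$. These chain maps add up to $\gamma_1\colon R_1\otimes W[-2p]\to C(I)$. Tensor induction yields
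\[
\gamma\colon R\otimes W^{\otimes q}[-2pq]\to C(\calo),\qquad R=\map(\Omega,\IZ_p).
\]
Let $R_{\le w}$ be the span of the monomials of degree at most $w$. By construction, $\gamma$ maps $R_{\le w}\otimes W^{\otimes q}[-2pq]$ to $\tau_{\le w}C(\calo)$. This map is bijective on $\hH^*(H;-)$ by Proposition~\ref{pro:structure}, so it is a stable equivalence.

In the derived category, $\gamma_1$ followed by restriction to $T_I^H$ is $\id_{R_1}\otimes v^p$. Hence $\gamma$ followed by restriction to $\Omega$ is $\id_R\otimes v'$, where $v'\in H^{2pq}(G)$ is the Evens norm of $v^p$. As $v'$ restricts to $v^{pq}\ne0$, it is a unit in Tate cohomology. So \eqref{A} identifies $F_wA$ with $\hH^0(G;R_{\le w})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:D}]
We have to split the filtration of $\hH^*(G;C(D))$. The torus $T_D$ has odd dimension $n$, and $G$ preserves its orientation, so $C(D)\dual\cong C(D)[n]$. Thus the filtered group in odd degree is dual to the one in even degree, and it suffices to treat the latter. A pure subgroup of a finite abelian group is a direct summand. By Lemma~\ref{lem:strict} it is therefore enough to show
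\begin{equation}\label{pure}
y\in\mu A\ \text{ and }\ p^iy\in F_wA\quad\Longrightarrow\quad p^iy\in p^i\mu(F_wA).
\end{equation}
We may assume $1\le i<k$.

Let $\overline G$ be the quotient of $G$ of order $p^{k-i}$, and let $\overline\Omega$, $\overline A$, $\overline\mu$ be the corresponding objects for $\overline G$. If $K\subseteq G$ has order $p^{i+1}$, then $\overline\Omega=\map(G/K,\IF_p)=\Omega^K$. Restriction of invariant functions defines a map $\lambda\colon A\to\overline A$ with $\lambda\mu=\overline\mu\lambda$. By \eqref{A}, its kernel is the subgroup of elements killed by $p^i$.

The orbit sum of a monomial which is not fixed by $K$ is killed by $p^i$, and hence by $\lambda$. A $K$-invariant monomial of degree $d$ restricts to a monomial of degree $d/p^i$ on $\overline\Omega$, since $\xi_g^p=\xi_g$. This is a $G$-bijection from the $K$-invariant monomials to the monomials on $\overline\Omega$. So Lemma~\ref{lem:monomials} gives $\lambda(F_wA)=F_{w'}\overline A$ for $w'=\lfloor w/p^i\rfloor$.

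Let $y$ be as in \eqref{pure}. As $F_wA$ is a direct summand, we have $y\in F_wA+\ker\lambda$. Lemma~\ref{lem:strict} for $\overline G$ now gives
\[
\lambda(y)\in\overline\mu\overline A\cap F_{w'}\overline A=\overline\mu(F_{w'}\overline A)=\lambda\bigl(\mu(F_wA)\bigr).
\]
Since $p^i$ kills $\ker\lambda$, this proves \eqref{pure}.
\end{proof}

\section{The prime two}

In this section $G\to\overline G$ is a surjection of cyclic $2$-groups whose kernel has order $c\ge2$, and $L$ is a $\IZ\overline G$-lattice. Put $\overline\Gamma=L\rtimes\overline G$ and $C=C(L)$. We write $\IZ^-$ for the sign representation.

\begin{proposition}\label{pro:two}
If $L$ has rank at most $5$, then $L$ is good for $G$.
\end{proposition}

Call a position $(i,j)$ with $i\in\{0,1\}$ \emph{good} if the Tate version of \eqref{edge} is split surjective there. We will use that
\[
\tors H^j(\overline\Gamma)=\ker\bigl(H^j(\overline\Gamma)\to H^j(L)\bigr)=\hH^j(\overline G;\tau_{\le j-1}C).
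\]

\begin{lemma}\label{lem:inflation}
\begin{enumerate}[(i)]
\item The position $(1,j)$ is good for $G$ if it is good for $\overline G$, or if $H^1(\overline G;H^j(L))$ is killed by $2$.
\item Let $s$ be a homomorphic section of $H^j(\overline\Gamma)\to H^j(L)^{G}$. For $x\in H^j(L)$ put $y(x)=s(\nu_{\overline G}x)-\tr(x)\in\tors H^j(\overline\Gamma)$. If $2y(x)=0$ for all $x$, then $(0,j)$ is good for $G$.
\item If $(0,j)$ and $(1,j)$ are good for $\overline G$, then they are good for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inflation is bijective on $H^1(-;H^j(L))$, so a section for $\overline G$ gives one for $G$. In the second case every class is the Bockstein of a class with $\IF_2$-coefficients. That class lifts to $\tau_{\le j}C\otimes\IF_2$ by Proposition~\ref{pro:criterion}~(ii). The Bockstein of this lift is a lift of the given class which is killed by $2$.

(ii) Let $\overline u\in H^2(\overline G)$ inflate to $cu$. Since $\overline u\cdot\tr(x)=0$, we have
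\[
u\cdot\inf s(\nu_Gx)=cu\cdot\inf\bigl(\tr(x)+y(x)\bigr)=0\quad\text{in }H^{j+2}(G;\tau_{\le j}C).
\]
So $u\cdot\inf s$ induces a section on $H^2(G;H^j(L))$.

(iii) Let $\widehat s$ be a section at $(0,j)$ for $\overline G$. For each element $z$ of a basis of $H^j(L)^G$, lift $\widehat s(z)$ to $H^j(\overline\Gamma)$, and add a transfer so that the lift restricts to $z$. This defines a section $s$ for which $y(x)$ vanishes in $\hH^j(\overline G;\tau_{\le j}C)$. As $(1,j)$ is good, $\tors H^j(\overline\Gamma)$ injects into this group. So $y=0$, and (i) and (ii) apply.
\end{proof}

We need the following published facts.

\begin{enumerate}[(a)]
\item \cite[Section~5]{AGPP} There are nine indecomposable $\IZ[\IZ/4]$-lattices. Six of them admit a compatible action on the Koszul resolution, so their cochain complexes are formal. These include all of rank at most $2$, namely $\IZ$, $\IZ^-$ and two lattices induced from $\IZ/2$. The other three are a lattice $L_3$ of rank $3$ with eigenvalues $1,\pm\sqrt{-1}$, and two lattices of rank $4$ with determinant $-1$.
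\item \cite[Sections~3 and~4]{PP} Among the faithful lattices of rank at most $4$ over cyclic groups, \eqref{additive} fails exactly for $L_3\oplus\IZ^-$ and for one of the two lattices of rank $4$ just mentioned, which we call $L_4$. Among the faithful $\IZ[\IZ/8]$-lattices of rank $5$ it fails for exactly one, which we call $L_5$.
\item \cite[Sections~3 and~4]{PP} The groups $\hH^i(\overline G;H^j(L))$ for $L_4$ and $L_5$, with $\overline G$ acting faithfully, are as follows. In both cases the top exterior power is $\IZ^-$.
\[
\begin{array}{cc|cccccc}
 & & j=0&1&2&3&4&5\\\hline
L_4&i=0&\IZ/4&\IZ/2&\IZ/2&\IZ/2&0&\\
 &i=1&0&\IZ/2&\IZ/4&\IZ/2&\IZ/2&\\\hline
L_5&i=0&\IZ/8&0&(\IZ/2)^2&(\IZ/2)^2&\IZ/4&0\\
 &i=1&0&\IZ/4&0&0&0&\IZ/2
\end{array}
\]
For $L_4$ we have $H^3(L)^G\cong\IZ$ and $\tors H^3(\overline\Gamma)\cong\IZ/4\oplus\IZ/2$. The group $\hH^a(\overline G;C)$ is $(\IZ/4)^2$ for even $a$ and $(\IZ/2)^4$ for odd $a$.

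For $L_5$ we have $H^4(L)^G\cong\IZ$ and $\tors H^4(\overline\Gamma)\cong\IZ/8\oplus\IZ/4\oplus(\IZ/2)^2$. The group $\hH^a(\overline G;C)$ is $(\IZ/8)^2\oplus(\IZ/2)^4$ for even $a$ and $(\IZ/2)^2$ for odd $a$.
\end{enumerate}

\begin{lemma}\label{lem:three}
The complexes $C(L_3)\otimes\IZ^-$, $C(L_4)$ and $C(L_5)$ are good for $G$, where $\overline G$ is $\IZ/4$, $\IZ/4$ and $\IZ/8$ respectively.
\end{lemma}

\begin{proof}
For $C(L_3)\otimes\IZ^-$ the rows $0$ and $3$ split off. The rows $1$ and $2$ have no invariants, so they are concentrated in odd columns and there is no extension problem. The differential $d_2\colon E_2^{1,2}\to E_2^{3,1}$ is killed by $2$, as one sees from the automorphism $-1$ of $L_3$. Inflation is bijective on $H^1$. On $H^3$ it is multiplication by $c$, up to periodicity. Hence $d_2=0$ for $G$.

For $L_4$ and $\overline G$, the Tate $E_2$-term has order $32$ in each degree, and the abutment has order $16$. So up to periodicity there is exactly one non-trivial differential, and its image has order $2$. The map $\tors H^3(\overline\Gamma)\to\hH^3(\overline G;C)$ is not injective, by comparison of exponents. Hence its kernel has order $2$, and the differential goes from the position $(1,3)$ to odd total degree. In particular the sections $s$ of Lemma~\ref{lem:inflation}~(ii) exist, and we choose them in reduced cohomology. We check the rows $2$ and $3$ with Lemma~\ref{lem:inflation}.
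\begin{itemize}
\item The position $(1,2)$ is good for $\overline G$, as $\IZ/4\oplus\IZ/2\to\IZ/4$ splits.
\item The group at $(1,3)$ is killed by $2$.
\item At $(0,2)$ we have $y(x)\in H^1(\overline G;H^1(L))=\IZ/2$.
\item At $(0,3)$ every norm is divisible by $2$ in $H^3(L)^G$. So $y(x)$ vanishes in $\hH^3(\overline G;C)$, and hence $2y(x)=0$.
\end{itemize}

For $L_5$ and $\overline G$ there are no differentials, by comparison of the orders in odd degree. Only the row $3$ contributes to odd degrees, and $\tors H^4(\overline\Gamma)$ is isomorphic to its associated graded group. As in Lemma~\ref{lem:good}~(i), the rows $j\le3$ are therefore good for $\overline G$, and hence for $G$. Only $(0,4)$ remains. There every norm is divisible by $4$, so $2y(x)$ vanishes in the group $\hH^4(\overline G;C)$ of exponent $8$. Since $\tors H^4(\overline\Gamma)$ injects into this group, $2y(x)=0$.
\end{proof}

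\begin{proof}[Proof of Proposition~\ref{pro:two}]
We may assume that $\overline G$ acts faithfully. Then $|\overline G|\le8$. If $L$ is good for $\overline G$, we are done by Lemma~\ref{lem:inflation}~(iii). This covers $|\overline G|\le2$. Together with (b), Lemma~\ref{lem:good}~(i) and Lemma~\ref{lem:three}, it also covers $|\overline G|=8$.

Let $\overline G\cong\IZ/4$. By (a), either $C$ is formal, or it is a sum of shifts of complexes $C(L')\otimes X$. Here $L'$ is one of the three exceptional indecomposables, and $X$ is indecomposable of rank at most $5-\operatorname{rk}L'$.

The complex $C(L')$ is good for $G$ by (b) and Lemmas~\ref{lem:inflation} and~\ref{lem:three}. If $L'$ has rank $4$, then $C(L')\otimes\IZ^-\cong C(L')\dual[-4]$ is good by Lemma~\ref{lem:good}~(ii). The complex $C(L_3)\otimes\IZ^-$ is good by Lemma~\ref{lem:three}. Finally, $C(L_3)$ is formal over $\IZ/2$, since every $\IZ[\IZ/2]$-lattice is a sum of copies of $\IZ$, $\IZ^-$ and $\IZ[\IZ/2]$. So $C(L_3)\otimes X$ is formal if $X$ is induced from $\IZ/2$.
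\end{proof}

\section{Proof of Theorem~\ref{the:ranks}}\label{sec:ranks}

\begin{proof}[Proof of Theorem~\ref{the:ranks}]
We have $C(L\oplus\IZ)\cong C(L)\oplus C(L)[-1]$, so trivial summands do not affect goodness. Goodness for all Sylow subgroups implies goodness, and counterexamples can be inflated from a Sylow subgroup. Hence we may assume $m=p^k$, and by \cite[Theorem~4.1]{AGPP} also $k\ge2$. By Lemma~\ref{lem:good}~(i), a lattice which is not good violates \eqref{additive}.

Let $p=2$. The lattices $L_4$ and $L_5$ are counterexamples of rank $b(m)$ for $k=2$ and $k=3$. For $k\ge4$ we use the lattice of rank $6$ from \cite[Theorem~0.6 and Corollary~0.7]{LL}. Now suppose $n<b(m)$. A non-faithful lattice is good by Proposition~\ref{pro:two}. A faithful one can only exist for $k=2$ and $n\le3$, or for $k=3$ and $n=4$. It is then good by (b).

Let $p$ be odd. Proposition~\ref{pro:odd_counter} gives a counterexample of rank $b(m)$. Suppose that
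\[
n<b(m)=\operatorname{rk}\calo+p-1.
\]
By Theorem~\ref{the:nonfaithful} we may assume that $L$ is faithful, so that $\IQ\otimes\calo$ occurs in $\IQ\otimes L$. Every non-trivial irreducible $\IQ G$-module has dimension at least $p-1$. Hence $L$ is an extension of a trivial lattice $\IZ^s$ by an ideal of $\calo$.

By Lemma~\ref{lem:good}~(ii), passing to an overlattice of index prime to $p$ does not affect goodness. So we may assume that the ideal is $\calo$ itself. We have $\Ext^1_{\IZ G}(\IZ,\calo)\cong\IF_p$, and the cyclotomic units of $\calo$ act transitively on its non-zero elements. After a change of basis of $\IZ^s$ we therefore get $L\cong\calo\oplus\IZ^s$ or $L\cong D\oplus\IZ^{s-1}$. The lattice $\calo$ is good by \cite[Theorem~0.5]{LL}, and $D$ is good by Proposition~\ref{pro:D}.
\end{proof}

\end{document}
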